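\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{AC}{Aldous's conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Cay}{Cay}
\newcommand{\lmax}{\lambda_{\max}}

\begin{document}

\title[Aldous's conjecture for complete multipartite graphs]{A short proof of
Aldous's conjecture for complete multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C25, 05C50, 60K35}

\begin{abstract}
The edges of a graph $G$ on $n$ vertices, read as transpositions, define a Cayley
graph on the symmetric group $S_n$. Using the Littlewood--Richardson rule, Cesi
proved that the Laplacians of these two graphs have the same second eigenvalue when
$G$ is complete multipartite. We give a proof of about one page, based on the
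Rayleigh principle. It is an induction in which the estimate obtained by deleting a
vertex is averaged over all vertices. It uses no characters, no tableaux and no form
of the octopus inequality.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $G$ be a simple graph with vertex set $V=\{1,\dots,n\}$, $n\ge2$, and edge set
$E$. Its \emph{Laplacian} $\Delta_G$ acts on functions on $V$ by
$(\Delta_Gg)(x)=\sum_{y\sim x}[g(x)-g(y)]$, and has eigenvalues
$0=\lambda_1\le\lambda_2\le\dots\le\lambda_n$. We regard each edge $e=\{x,y\}$ as the
transposition $(xy)$, and write $\Cay(G)$ for the graph on $S_n$ in which $\pi$ is
joined to $\pi e$ for every $e\in E$. The numbers
\[
  \lambda(G):=\lambda_2(\Delta_G),\qquad
  \gamma(G):=\lambda_2(\Delta_{\Cay(G)})
\]
are the \emph{spectral gaps} of the random walk and of the interchange process on
$G$. One always has $\gamma(G)\le\lambda(G)$, and the following statement \cite{Ald},
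now a theorem, says that nothing is lost in this bound.

\begin{AC}
For every connected graph $G$ one has $\gamma(G)=\lambda(G)$.
\end{AC}

Complete graphs \cite{DS} and stars \cite{FOW} were treated by representation theory.
Handjani and Jungreis \cite{HJ} treated trees by an induction that deletes one vertex
at a time. Cesi \cite{Ces1} settled the case of \emph{complete multipartite} graphs,
those whose vertices can be divided into parts so that two vertices are adjacent
exactly when their parts differ. He expresses the spectrum of $\Cay(G)$ through
characters and Littlewood--Richardson coefficients, finds the Littlewood--Richardson
tableau of minimal content, and proves a monotonicity property for the dominance
order. Caputo, Liggett and Richthammer \cite{CLR} then proved the conjecture for all
weighted graphs. They combine an electric network reduction, also found by Dieker
\cite{Die}, with the \emph{octopus inequality}, which is the hard step. The simplified
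proof of that inequality in \cite{Ces3} expands a quartic polynomial over the group
algebra and checks its coefficients with the characters of $S_4$ and $S_5$. A recent
approach through Pl\"ucker positivity is in \cite{Zhu}.

Here we prove Cesi's theorem (Theorem~\ref{th:main} below) without any of these
tools. The proof rests on a general recursive bound for $\gamma(G)$
(Proposition~\ref{pr:rec}), assembled from two known ideas. The first is that an
eigenfunction on $S_n$ either projects to an eigenfunction on $G$, or can be estimated
on a graph with one vertex fewer. This goes back to \cite{HJ}; see also \cite{Mor},
\cite[Lemma~3.1]{Ces2} and \cite[Section~2]{CLR}, whose formulation is the closest to
ours. The second is to average over the vertex that is singled out. This is familiar
from mean-field models, such as Kac's walk \cite{CCL}, random transpositions
\cite{Des} and block shuffles \cite{BC}. Our contribution, which we have not found in
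the literature, is the observation that the averaged recursion closes with the exact
constant on complete multipartite graphs (Proposition~\ref{pr:del}). We do not
recover Cesi's description of the rest of the spectrum.

Section~\ref{sec:lap} states the theorem in its two equivalent forms.
Section~\ref{sec:out} explains the idea on bipartite graphs, and Section~\ref{sec:pr}
gives the proof.

\section{Laplacians and representations of $S_n$}\label{sec:lap}

\noindent
Call a function on a finite set \emph{centered} if its values sum to zero. For any
graph $H$ with at least two vertices, connected or not, $\Delta_H$ preserves the
centered functions and $\lambda_2(\Delta_H)$ is its least eigenvalue on them. This
gives the Rayleigh principle: for centered $h$,
\begin{equation}\label{eq:ray}
  \langle\Delta_Hh,h\rangle=\sum_{\{u,v\}\in E(H)}|h(u)-h(v)|^2
  \ \ge\ \lambda_2(\Delta_H)\sum_u|h(u)|^2 .
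\end{equation}
We compose permutations by $(\pi e)(x)=\pi(e(x))$. Our two Laplacians are
\begin{equation}\label{eq:lap}
\begin{aligned}
  (\Delta_Gg)(x)&=\sum_{e\in E}\bigl[g(x)-g(e(x))\bigr],\\
  (\Delta_{\Cay(G)}f)(\pi)&=\sum_{e\in E}\bigl[f(\pi)-f(\pi e)\bigr].
\end{aligned}
\end{equation}
If $g$ is a centered eigenfunction of $\Delta_G$, then by \eqref{eq:lap} the function
$f(\pi):=g(\pi^{-1}(1))$ is a centered eigenfunction of $\Delta_{\Cay(G)}$ with the
same eigenvalue. Hence
\begin{equation}\label{eq:easy}
  \gamma(G)\le\lambda(G).
\end{equation}

For a partition $\alpha$ of $n$, let $T^\alpha$ be the corresponding irreducible
representation of $S_n$, and let $\lmax(\alpha)$ be the largest eigenvalue of
$\sum_{e\in E}T^\alpha(e)$. The following is Theorem~3.1 and Corollary~3.2 of
\cite{Ces1}.

\begin{theorem}\label{th:main}
Let $G$ be a complete multipartite graph with $n\ge2$ vertices. Then
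\begin{equation}\label{eq:main}
  \gamma(G)=\lambda(G).
\end{equation}
Equivalently, $\lmax(\alpha)\le\lmax((n-1,1))$ for every partition $\alpha\ne(n)$ of
$n$.
\end{theorem}

The equivalence comes from two textbook facts \cite{Sag}. The centered functions on
$V$ form the representation $T^{(n-1,1)}$. The centered functions on $S_n$, under
right translation, form a direct sum of nontrivial irreducible representations in
which every $T^\alpha$ with $\alpha\neq(n)$ occurs. So \eqref{eq:lap} gives
\[
  \lambda(G)=|E|-\lmax((n-1,1)),\qquad
  \gamma(G)=|E|-\max_{\alpha\ne(n)}\lmax(\alpha).
\]
Representations play no part in the proof of \eqref{eq:main}.

\section{The idea in the bipartite case}\label{sec:out}

\noindent
Let $G-x$ denote $G$ with the vertex $x$ and its edges deleted. The induction of
\cite{HJ} needs a vertex with $\lambda(G-x)\ge\lambda(G)$. For $K_{j,k}$ with $j>k$,
whose gap is $k$, any vertex of the larger part will do. For $K_{k,k}$ with $k\ge2$
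there is none, since every deletion lowers the gap from $k$ to $k-1$.

That induction, however, discards the edges at $x$. If we add up the estimates for all
$n$ choices of $x$, each edge is used only $n-2$ times, so we gain a factor $n/(n-2)$.
For $K_{k,k}$ this restores exactly what was lost:
\[
  \frac{2k}{2k-2}\,(k-1)=k .
\]

\section{Proof of Theorem \ref{th:main}}\label{sec:pr}

\noindent
We count a graph without edges as complete multipartite, with a single part. The class
is then closed under deletion of vertices. We need two inequalities.

\begin{proposition}\label{pr:rec}
For every graph $G$ with $n\ge3$ vertices,
\[
  \gamma(G)\ \ge\
  \min\Bigl\{\lambda(G),\ \frac1{n-2}\sum_{x\in V}\gamma(G-x)\Bigr\}.
\]
\end{proposition}

\begin{proposition}\label{pr:del}
For every complete multipartite graph $G$ with $n\ge3$ vertices,
\[
  \sum_{x\in V}\lambda(G-x)\ \ge\ (n-2)\,\lambda(G).
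\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
We use induction on $n$. If $n=2$, the graphs $G$ and $\Cay(G)$ are isomorphic. If
$n\ge3$, the induction hypothesis gives $\gamma(G-x)=\lambda(G-x)$ for all $x$. The two
propositions then yield $\gamma(G)\ge\lambda(G)$, and \eqref{eq:easy} is the reverse
inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:rec}]
Let $f\neq0$ be a centered eigenfunction of $\Delta_{\Cay(G)}$ with eigenvalue
$\gamma=\gamma(G)$. For $x,i\in V$ put
\[
  C_{x,i}:=\{\pi\in S_n:\pi(x)=i\},\qquad
  g_i(x):=\sum_{\pi\in C_{x,i}}f(\pi).
\]
Each $g_i$ is centered, because $\sum_xg_i(x)=\sum_\pi f(\pi)=0$. Right multiplication
by $e$ maps $C_{x,i}$ bijectively onto $C_{e(x),i}$. So summing the equation
$\Delta_{\Cay(G)}f=\gamma f$ over $C_{x,i}$ gives $\Delta_Gg_i=\gamma g_i$, by
\eqref{eq:lap}. If some $g_i$ is nonzero, it follows that $\gamma\ge\lambda(G)$.

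Otherwise $f$ is centered on every set $C_{x,i}$. Fix $x$. The sets $C_{x,i}$,
$i\in V$, are the left cosets of the stabilizer of $x$. The edges $\{\pi,\pi e\}$ with
$e\in E$ and $x\notin e$ therefore make each of them a copy of $\Cay(G-x)$. Applying
\eqref{eq:ray} to each copy and summing over $i$, we obtain
\[
  \sum_{e\in E:\ x\notin e}Q_e\ \ge\ \gamma(G-x)\,\|f\|^2,
  \qquad\text{where }Q_e:=\frac12\sum_{\pi\in S_n}|f(\pi)-f(\pi e)|^2 .
\]
Now sum over $x$. Each edge avoids exactly $n-2$ vertices, and
$\sum_{e\in E}Q_e=\langle\Delta_{\Cay(G)}f,f\rangle=\gamma\|f\|^2$. Hence
$(n-2)\gamma\ge\sum_x\gamma(G-x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:del}]
The complement $\overline G$ is a disjoint union of cliques, one for each part. The
Laplacian of $K_s$ vanishes on constants and is multiplication by $s$ on centered
functions. So the largest eigenvalue $m=m(G)$ of $\Delta_{\overline G}$ is the size of
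the largest part, except that $m=0$ when all parts are singletons. Since
$\Delta_G+\Delta_{\overline G}=\Delta_{K_n}$, we have
\begin{equation}\label{eq:gap}
  \lambda:=\lambda(G)=n-m,\qquad\text{and likewise}\qquad
  \lambda(G-x)=n-1-m(G-x).
\end{equation}
As $m(G-x)\le m$, every vertex satisfies $\lambda(G-x)\ge\lambda-1$. It is therefore
enough to show that at most $2\lambda$ vertices have $\lambda(G-x)<\lambda$.

If $m\le n/2$, this holds because $n\le2\lambda$. If $m>n/2$, the largest part is
strictly larger than all the others. For $x$ in that part we get $m(G-x)\le m-1$, so
$\lambda(G-x)\ge\lambda$, and only $n-m=\lambda$ vertices lie outside it.
\end{proof}

\begin{remark}
Cesi notes that $\lmax((2,2))=\lmax((3,1))$ for $K_{2,2}$. The proof above shows where
such a tie can occur. If $G$ is connected and is not of the form $K_{k,k}$, then fewer
than $2\lambda$ vertices lower the gap, so Proposition~\ref{pr:del} is strict. The maps
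$f\mapsto g_i$ are $S_n$-equivariant, so the second case in the proof of
Proposition~\ref{pr:rec} applies to every eigenfunction of type
$\alpha\ne(n),(n-1,1)$. For such $G$ and $\alpha$ we conclude that
$\lmax(\alpha)<\lmax((n-1,1))$. Belotserkovskiy and Chen \cite{BeCh} have shown that
the $4$-cycle with equal weights is in fact the only exception among all connected
weighted graphs.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ald}
D.~Aldous, \emph{Spectral gap conjecture}, open problem (1992),
\texttt{www.stat.berkeley.edu/users/aldous/Research/OP/sgap.html}.

\bibitem{BeCh}
D.~Belotserkovskiy and J.~P.~Chen, \emph{Uniqueness of the second eigenspace of the
interchange process}, arXiv:2511.03402 (2025).

\bibitem{BC}
A.~Bristiel and P.~Caputo, \emph{Entropy inequalities for random walks and
permutations}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{60} (2024), 54--81.

\bibitem{CLR}
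P.~Caputo, T.~M.~Liggett and T.~Richthammer, \emph{Proof of Aldous' spectral gap
conjecture}, J. Amer. Math. Soc. \textbf{23} (2010), 831--851.

\bibitem{CCL}
E.~A.~Carlen, M.~C.~Carvalho and M.~Loss, \emph{Determination of the spectral gap for
Kac's master equation and related stochastic evolution}, Acta Math. \textbf{191}
(2003), 1--54.

\bibitem{Ces1}
F.~Cesi, \emph{On the eigenvalues of Cayley graphs on the symmetric group generated by
a complete multipartite set of transpositions}, J. Algebraic Combin. \textbf{32}
(2010), 155--185; arXiv:0902.0727.

\bibitem{Ces2}
F.~Cesi, \emph{Cayley graphs on the symmetric group generated by initial reversals have
unit spectral gap}, Electron. J. Combin. \textbf{16} (2009); arXiv:0904.1800.

\bibitem{Ces3}
F.~Cesi, \emph{A few remarks on the octopus inequality and Aldous' spectral gap
conjecture}, Comm. Algebra \textbf{44} (2016), 279--302.

\bibitem{Des}
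N.~Destainville, \emph{Bounding spectral gaps of Markov chains: a novel exact
multi-decomposition technique}, arXiv:cond-mat/0211166 (2002).

\bibitem{DS}
P.~Diaconis and M.~Shahshahani, \emph{Generating a random permutation with random
transpositions}, Z. Wahrsch. Verw. Gebiete \textbf{57} (1981), 159--179.

\bibitem{Die}
A.~B.~Dieker, \emph{Interlacings for random walks on weighted graphs and the
interchange process}, SIAM J. Discrete Math. \textbf{24} (2010), 191--206.

\bibitem{FOW}
L.~Flatto, A.~M.~Odlyzko and D.~B.~Wales, \emph{Random shuffles and group
representations}, Ann. Probab. \textbf{13} (1985), 154--178.

\bibitem{HJ}
S.~Handjani and D.~Jungreis, \emph{Rate of convergence for shuffling cards by
transpositions}, J. Theoret. Probab. \textbf{9} (1996), 983--993.

\bibitem{Mor}
B.~Morris, \emph{Spectral gap for the interchange process in a box}, Electron. Commun.
Probab. \textbf{13} (2008), 311--318.

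\bibitem{Sag}
B.~E.~Sagan, \emph{The symmetric group}, 2nd ed., Graduate Texts in Mathematics 203,
Springer, New York, 2001.

\bibitem{Zhu}
H.~Zhu, \emph{Universal Pl\"ucker positivity and the Octopus inequality},
arXiv:2609.03746 (2026).

\end{thebibliography}

\end{document}
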